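\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\p{{\partial}}
\def\Hom{{\rm Hom}}
\def\MF{{\rm MF}}
\def\modB{{\rm mod}\text{-}B}
\def\projB{{\rm proj}\text{-}B}

\begin{document}
\title[Truncated Matrix Factorizations and Quivers]
{Truncated Matrix Factorizations and Representations of Quivers of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Takahashi's theorem that the category of
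graded matrix factorizations of $x^h$ is equivalent to the bounded derived
category of the Dynkin quiver of type $A_{h-1}$. The equivalence unrolls a
matrix factorization and discards its generators of degree outside
$\{1,\dots,h-1\}$. On complexes of morphisms this operation is surjective,
and the derivative of a matrix factorization with respect to $x^h$ contracts
the kernel. The proof works over any field. It uses no classification of
objects, no duality and no tilting theory.
\end{abstract}
\maketitle

\section{Introduction}

This paper relates the graded matrix factorizations of $f=x^h$ to the
representations of the quiver
\begin{equation}\label{eq:quiver}
\bullet_1\to\bullet_2\to\dots\to\bullet_{h-1}
\end{equation}
by an explicit functor. We begin with the background.

K.~Saito \cite{sa} asked for a construction of the root system of a regular
weight system which avoids the Milnor fiber. In response, Takahashi \cite{t}
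attached to a quasi-homogeneous polynomial $f$ a triangulated category
$D^b_\Z(\A_f)$, whose objects are graded versions of Eisenbud's matrix
factorizations \cite{e}. His main theorem \cite[Theorem 3.1]{t} says that
$$
D^b_\Z(\A_{x^h})\simeq D^b(\modB),
$$
where $B$ is the path algebra of \eqref{eq:quiver}. This equivalence is, for
instance, the first step in the recent construction of stability conditions
of Gepner type for smooth hypersurfaces \cite{alt}.

The proof in \cite{t} lists the indecomposable objects by means of an
Auslander--Reiten quiver and establishes Serre duality by a residue formula.
It then embeds $D^b(\modB)$ by a theorem of Bondal and Kapranov \cite{bk},
and concludes by a count based on Gabriel's theorem \cite{g}. Since both
categories are described by matrices, one may ask for something more direct.

\begin{prob}
Read off a complex of $B$-modules from the matrices of a factorization, and
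show that this gives an equivalence without first determining the structure
of $D^b_\Z(\A_f)$.
\end{prob}

We answer this as follows. First, we write a graded matrix factorization as an
infinite sequence of graded free modules (Definition \ref{defn:mf}). Keeping
only the generators of degrees $1,\dots,h-1$ turns such a sequence $F$ into a
bounded complex $\pi F$ of projective $B$-modules. Next, for any two
factorizations $F$ and $G$, we obtain an exact sequence of complexes of
morphisms
$$
0\to\MF(F,G')\to\MF(F,G)\to\Hom^\bullet_B(\pi F,\pi G)\to0,
$$
where $G'\subset G$ is generated by the elements of degree divisible by $h$.
Exactness is checked on a single monomial (Lemma \ref{lem:exact}). The matrix
$Q$ of $G'$ depends only on $t=x^h$, and differentiating $Q^2=t$ shows that
$G'$ is contractible (Lemma \ref{lem:contract}). Hence $\pi$ is fully
faithful. Its image contains the projective modules, so it is an equivalence
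(Theorem \ref{thm:main}). Finally, we deduce the list of indecomposable
objects from which \cite{t} starts (Corollary \ref{cor:indec}).

\bigskip

Several other proofs are known. Kajiura, Saito and Takahashi \cite{kst}
extended the method of \cite{t} to all ADE singularities. Orlov \cite{o}
identified graded matrix factorizations with the graded singularity category,
and obtained the case of $k[x]/(x^h)$ from his semiorthogonal decompositions.
Semiorthogonal decompositions also underlie Ueda's appendix to \cite{kst} and
the work of Hirano and Ouchi \cite{ho} on chain polynomials. After passing to
the stable category of graded $k[x]/(x^h)$-modules, one can instead apply
Happel's theorem on repetitive algebras \cite{h} (see \cite{c}), or use
Yamaura's tilting object \cite{y}. See \cite{ikm} for a version in terms of
$N$-complexes.

The shortest of the earlier arguments known to us is the one by tilting. It
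selects $h-1$ objects, computes the morphisms between all their shifts, and
proves that they generate the category, by diagonalizing matrices or by
induction on composition series. The functor is then supplied by the tilting
theorem of \cite{bk} and \cite{ke}. Our proof needs neither the computation,
nor the generation statement, nor the tilting theorem, and it does not pass
through a stable or singularity category. The only input beyond the
definitions is the textbook description of $D^b(\modB)$ by projective modules.

The individual devices we use have precedents. Quasi-periodic sequences, and
the separation of free modules according to the degrees of their generators,
are found in \cite{o}. The submodule $G'$ is obtained by pushing forward and
pulling back along $x\mapsto x^h$, as in the semiorthogonal decompositions for
root stacks and cyclic covers \cite{iu}, \cite{kp}. Differentiating $Q^2=f$ is
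the usual way to show that the Jacobian ideal annihilates morphisms
\cite[Section 2.1]{kst}. Our contribution is to combine them in the exact
sequence above, which treats all pairs of objects at once. We are not aware of
an earlier proof along these lines.

\section{Graded matrix factorizations and representations of quivers}

This section fixes the notation for the two categories. Let $k$ be a field and
$h\ge2$ an integer. Put $R:=k[x]$ with $\deg x=1$, and $f:=x^h$. For a graded
$R$-module $L$, we define $L(i)$ by $L(i)_j:=L_{i+j}$, so that the generator of
$R(-i)$ has degree $i$. A \emph{free module} means a finite direct sum of
modules $R(-i)$, and $\Hom_R$ denotes degree-preserving homomorphisms. Thus
$\Hom_R(R(-i),R(-j))$ is $k\cdot x^{i-j}$ if $i\ge j$, and is zero otherwise.

\begin{defn}\label{defn:mf}
A \emph{graded matrix factorization} $F$ of $f$ is a sequence of free modules
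$F^n$ and maps $Q_F^n\in\Hom_R(F^n,F^{n+1})$, $n\in\Z$, such that
$$
F^{n+2}=F^n(h),\qquad Q_F^{n+2}=Q_F^n(h),\qquad Q_F^{n+1}Q_F^n=x^h.
$$
For two of them, let $\MF^q(F,G)$ be the space of families
$\Phi^n\in\Hom_R(F^n,G^{n+q})$, $n\in\Z$, with $\Phi^{n+2}=\Phi^n(h)$. These
spaces form a complex $\MF(F,G)$ with the differential
\begin{equation}\label{eq:d}
d\Phi:=Q_G\Phi-(-1)^q\Phi Q_F.
\end{equation}
\end{defn}

\begin{defn}\label{defn:cat}
The category $D^b_\Z(\A_f)$ has the graded matrix factorizations as objects and
the spaces $H^0\MF(F,G)$ as morphisms. The shift is given by $F[1]^n:=F^{n+1}$
and $Q_{F[1]}:=-Q_F$. The cone of a closed element $T\in\MF^0(F,G)$ is
$$
C(T):=F[1]\oplus G,\qquad
Q_{C(T)}:=\begin{pmatrix}Q_{F[1]}&0\\ T&Q_G\end{pmatrix}.
$$
The exact triangles are those isomorphic to some $F\to G\to C(T)\to F[1]$.
\end{defn}

\begin{rem}
This is the category of \cite{t} in different notation. There $x$ has degree
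$2/h$, and an object is a pair $(a_+\oplus a_-[-1];Q)$, where $a_\pm$ are
finite sums of symbols $a\{\frac{2i}{h}\}$. Read $a\{\frac{2i}{h}\}$ as $R(i)$
and put
$$
F^0=a_+,\qquad F^1=a_-,\qquad Q_F^0=Q_{+-},\qquad Q_F^1=Q_{-+}.
$$
The Maurer--Cartan equation reads $Q^2=f$. A homomorphism of degree $q$ consists
of two blocks, which are our $\Phi^0$ and $\Phi^1$, and its differential is
\eqref{eq:d}. Compare the last example in \cite[Section 2]{t} and the end of
\cite[Section 2.2]{kst}.
\end{rem}

\begin{exmp}\label{exmp:M}
For $1\le l\le h-1$ and $i\in\Z$, we denote by $M_{l,i}$, as in \cite{t}, the
factorization whose terms in positions $0,1,2$ are
$$
R(i)\xrightarrow{\ x^l\ }R(i+l)\xrightarrow{\ x^{h-l}\ }R(i+h).
$$
\end{exmp}

Let $B$ be the path algebra of \eqref{eq:quiver} over $k$, with paths composed
from left to right. (The other convention gives an isomorphic algebra.) The
category $\modB$ of finitely generated right $B$-modules is the category of
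diagrams $V_1\to\dots\to V_{h-1}$ of finite dimensional vector spaces. For
$1\le i\le h-1$, put
$$
P_i:=(0\to\dots\to0\to k\xrightarrow{1}\dots\xrightarrow{1}k),
$$
with the first $k$ at the vertex $i$. Then $\Hom_B(P_i,V)=V_i$. In particular,
$\Hom_B(P_i,P_j)$ is one-dimensional if $i\ge j$, and is zero otherwise.

We recall two standard facts (see \cite[Chapters III and VII]{ass} and
\cite[Chapter I]{h}). The projective objects of $\modB$ are the finite direct
sums of the $P_i$. Every object has a projective resolution of length at most
one, so that $D^b(\modB)$ is equivalent, as a triangulated category, to the
homotopy category $K^b(\projB)$ of bounded complexes of projectives. The
morphisms from $X$ to $Y$ in $K^b(\projB)$ are given by $H^0$ of the complex
$$
\Hom^q_B(X,Y):=\prod_{n\in\Z}\Hom_B(X^n,Y^{n+q}),
$$
whose differential is defined by the same formula as \eqref{eq:d}.

\section{$D^b_\Z(\A_f)$ and the truncation functor}

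For a free module $L$, we define its \emph{truncation} to be the $B$-module
\begin{equation}\label{eq:pi}
\pi L:=\bigl(L_1/xL_0\xrightarrow{\ x\ }L_2/x^2L_0\xrightarrow{\ x\ }\cdots
\xrightarrow{\ x\ }L_{h-1}/x^{h-1}L_0\bigr).
\end{equation}
This is a $k$-linear functor of $L$. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $k$ be any field, $h\ge2$ and $f=x^h$. Applying $\pi$ to each term of a
graded matrix factorization gives an equivalence of triangulated categories
$$
D^b_\Z(\A_f)\xrightarrow{\ \sim\ }K^b(\projB)\simeq D^b(\modB).
$$
\end{thm}

\begin{rem}
For $k=\C$, the existence of such an equivalence is \cite[Theorem 3.1]{t}.
\end{rem}

\begin{pf}
Let $L=R(-i)$. If $i\le0$, then $L_j=x^jL_0$ for all $j\ge0$. If $i>0$, then
$L_0=0$. Therefore
\begin{equation}\label{eq:values}
\pi(R(-i))=\begin{cases}P_i,&1\le i\le h-1,\\ 0,&\text{otherwise},\end{cases}
\end{equation}
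and for $1\le j\le i\le h-1$ the functor $\pi$ sends
$x^{i-j}:R(-i)\to R(-j)$ to the inclusion $P_i\to P_j$. Moreover, $\pi$ kills
$x^h:L\to L(h)$ for every free module $L$, because
$x^hL_j\subset x^jL_h=x^jL(h)_0$ for $1\le j\le h-1$.

It follows that $\pi F:=(\pi F^n,\pi Q_F^n)_{n\in\Z}$ is a complex of projective
$B$-modules for every graded matrix factorization $F$. It is bounded by
\eqref{eq:values}, since $F^{n+2m}=F^n(mh)$. Being additive and applied term by
term, $\pi$ commutes with composition, with the differential \eqref{eq:d}, and
with shifts and cones. So it defines an exact functor
$\pi:D^b_\Z(\A_f)\to K^b(\projB)$.

To see which morphisms are lost under $\pi$, let $N'$ denote the submodule of a
free module $N$ generated by $\bigoplus_{m\in\Z}N_{mh}$. The operation
$N\mapsto N'$ is functorial, and it commutes with direct sums and with the
twist $(h)$. We have
\begin{equation}\label{eq:prime}
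R(-j)'=x^{h-j}R(-j)\simeq R(-h)\qquad\text{for }1\le j\le h.
\end{equation}
Hence $N'$ is always free, with a basis in degrees divisible by $h$.

\begin{lem}\label{lem:exact}
For free modules $L$ and $N$, the sequence
$$
0\to\Hom_R(L,N')\to\Hom_R(L,N)\to
\prod_{m\in\Z}\Hom_B\bigl(\pi(L(mh)),\pi(N(mh))\bigr)\to0
$$
is exact, where $\varphi\in\Hom_R(L,N)$ is sent to
$\bigl(\pi(\varphi(mh))\bigr)_{m\in\Z}$.
\end{lem}

\begin{pf}
The sequence is additive in $L$ and in $N$, and twisting both by $(h)$ only
renumbers the factors of the product. So we may assume that $L=R(-i)$ and
$N=R(-j)$ with $1\le j\le h$. By \eqref{eq:values}, the product reduces to the
factor $\Hom_B(\pi L,\pi N)$. There are three cases.
\begin{enumerate}
\item If $i<j$, all three terms vanish.
\item If $j\le i<h$, the first term vanishes by \eqref{eq:prime}. The basis
$x^{i-j}$ of the second term is sent to a basis of $\Hom_B(P_i,P_j)$.
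\item If $h\le i$, the third term vanishes since $\pi L=0$. The basis $x^{i-j}$
of the second term has its image in $N'=x^{h-j}N$.\qed
\end{enumerate}
\end{pf}

For a graded matrix factorization $G$, the submodules $(G^n)'$, with the
restrictions of the maps $Q_G^n$, form a graded matrix factorization $G'$.

\begin{lem}\label{lem:contract}
The complex $\MF(F,G')$ is acyclic for all $F$ and $G$.
\end{lem}

\begin{pf}
Choose bases of $(G^0)'$ and $(G^1)'$ in degrees divisible by $h$, and use the
same bases for their twists $(G^n)'$. The matrix entries of $Q:=Q_{G'}$ are then
homogeneous of degrees divisible by $h$, so they lie in $k[t]$, where $t:=x^h$.
Let $H^n:=\p Q^n/\p t$ be the entrywise derivative. As $\p/\p t$ lowers degrees
by $h$, this is a degree-preserving map
$$
H^n:(G^n)'\to(G^{n+1})'(-h)=(G^{n-1})',
$$
and $H\in\MF^{-1}(G',G')$. Differentiating $Q^2=t\cdot{\rm Id}$ gives
$$
QH+HQ={\rm Id}.
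$$
If $\Phi\in\MF^q(F,G')$ is closed, then $Q\Phi=(-1)^q\Phi Q_F$, and so
$d(H\Phi)=QH\Phi+HQ\Phi=\Phi$.
\qed\end{pf}

An element of $\MF^q(F,G)$ is determined by its components $\Phi^0$ and
$\Phi^1$, which are arbitrary. Take the direct sum of the sequences of Lemma
\ref{lem:exact} for $(L,N)=(F^0,G^q)$ and $(L,N)=(F^1,G^{q+1})$. The two
products are the factors of $\Hom^q_B(\pi F,\pi G)$ with $n$ even and with $n$
odd, respectively. Thus the sequence of complexes
\begin{equation}\label{eq:ses}
0\to\MF(F,G')\to\MF(F,G)\xrightarrow{\ \pi\ }\Hom^\bullet_B(\pi F,\pi G)\to0
\end{equation}
is exact. By Lemma \ref{lem:contract}, the map $\pi$ in \eqref{eq:ses} is a
quasi-isomorphism. Taking $H^0$, we see that the functor $\pi$ is fully
faithful.

Consequently, the essential image of $\pi$ is closed under cones, as well as
under shifts and finite direct sums. For $1\le i\le h-1$, the factorization
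$M_{i,-i}$ has $R(mh-i)$ in position $2m$ and $R(mh)$ in position $2m+1$. By
\eqref{eq:values}, $\pi M_{i,-i}$ is $P_i$, placed in position $0$. Every
bounded complex is obtained from its terms by shifts and cones, so $\pi$ is
essentially surjective. The proof of Theorem \ref{thm:main} is complete.
\qed\end{pf}

\begin{rem}
The proof shows that $\pi$ is a quasi-equivalence of differential graded
categories. Since we differentiate with respect to $t$ rather than $x$, no
factor $h$ appears, and the characteristic of $k$ may divide $h$.
\end{rem}

\section{Indecomposable objects of $D^b_\Z(\A_f)$}

We close by computing $\pi$ on the objects $M_{l,i}$ of Example \ref{exmp:M}.
This section is an application, and the proof above does not depend on it. Put
$P_h:=0$ and $V_{a,b}:=P_a/P_b$ for $1\le a<b\le h$.

Let $g_n$ be the degree of the generator of the $n$-th term of $M_{l,i}$, so
that $g_0=-i$ and $g_1=-i-l$. In this way the pairs $(l,i)$ correspond
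bijectively to the strictly decreasing sequences of integers $(g_n)_{n\in\Z}$
with $g_{n+2}=g_n-h$. Such a sequence has exactly one term of even index and one
of odd index in $\{1,\dots,h\}$. By monotonicity these terms are consecutive,
say $g_{n-1}=b$ and $g_n=a$. Conversely, any triple $(a,b,n)$ with
$1\le a<b\le h$ and $n\in\Z$ comes from a unique sequence.

\begin{prop}
If $(l,i)$ corresponds to $(a,b,n)$, then $\pi M_{l,i}\simeq V_{a,b}[-n]$ in
$D^b(\modB)$.
\end{prop}

\begin{pf}
By \eqref{eq:values}, the complex $\pi M_{l,i}$ is the inclusion $P_b\to P_a$,
placed in positions $n-1$ and $n$.
\qed\end{pf}

By Gabriel's theorem \cite{g}, the $V_{a,b}$ represent the isomorphism classes
of indecomposable $B$-modules, each exactly once. Since $B$ is hereditary, their
shifts do the same for $D^b(\modB)$ \cite[Section I.5]{h}. Theorem
\ref{thm:main} therefore recovers the list given in \cite{t}.

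\begin{cor}\label{cor:indec}
Every indecomposable object of $D^b_\Z(\A_f)$ is isomorphic to $M_{l,i}$ for a
unique pair $(l,i)$ with $1\le l\le h-1$ and $i\in\Z$.\qed
\end{cor}

\end{document}
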